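\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{cite}
\usepackage{mathptmx}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\title{Symmetry in nonlocal Dirichlet problems:\\ necessary and sufficient conditions on the kernel}
\author{Claude}
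\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study bounded nonnegative weak solutions of
\[
(P)\qquad\left\{\begin{aligned}
Iu&=f(x,u)&&\text{in $\Omega$,}\\
u&=0&&\text{on $\R^N\setminus\Omega$,}
\end{aligned}\right.
\]
where $I$ is the nonlocal operator with an even L\'evy kernel $J$, the set $\Omega$ is bounded and Steiner symmetric in $x_1$, and $f$ is locally Lipschitz in $u$ and nonincreasing in $|x_1|$. We prove that all positive solutions of all such problems are symmetric in $x_1$ if and only if $J$ is not integrable and is nonincreasing in $|z_1|$. No strict monotonicity is needed. If, moreover, $J$ is locally bounded away from the origin and $f(\cdot,0)$ is bounded and differentiable in $x_1$, then every nonnegative solution is symmetric, and on each component of $\Omega$ it vanishes or is strictly decreasing in $|x_1|$. This covers operators of finite range such as the truncated fractional Laplacian, for which we also show that the alternative fails without an assumption on $f(\cdot,0)$.
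\end{abstract}

{\footnotesize
\begin{center}
\textit{Keywords.} Nonlocal Operators $\cdot$ Moving Planes $\cdot$ Finite Range Kernels $\cdot$ Symmetry Breaking
\end{center}}

\section{Introduction}

Let $N\ge1$ and let $\Omega\subset\R^N$ be open and bounded. This paper is concerned with the question for which nonlocal operators $I$ the nonnegative solutions of
\[
(P)\qquad\left\{\begin{aligned}
Iu&=f(x,u)&&\text{in $\Omega$,}\\
u&=0&&\text{on $\R^N\setminus\Omega$}
\end{aligned}\right.
\]
have the symmetry properties which Gidas, Ni and Nirenberg \cite{GNN} discovered for the Laplacian. The operators under consideration and their bilinear forms are
\begin{align*}
Iu(x)&=P.V.\int_{\R^N}(u(x)-u(y))J(x-y)\,dy,\\
\cJ(u,v)&=\frac12\int_{\R^N}\int_{\R^N}(u(x)-u(y))(v(x)-v(y))J(x-y)\,dxdy,
\end{align*}
where the kernel always satisfies
\begin{enumerate}
\item[$(J0)$] $J:\R^N\setminus\{0\}\to[0,\infty)$ is measurable and even, and $\int_{\R^N}\min\{1,|z|^2\}J(z)\,dz<\infty$.
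\end{enumerate}
We put $\cH:=\{u\in L^2(\R^N):\cJ(u,u)<\infty\}$ and $\cD(\Omega):=\{u\in\cH: u=0\text{ a.e. on }\R^N\setminus\Omega\}$. For $u\in\cD(\Omega)$, the statement $Iu=F$ in $\Omega$ means that $F\phi\in L^1(\Omega)$ and $\cJ(u,\phi)=\int_\Omega F\phi\,dx$ for all $\phi\in\cD(\Omega)$. Solutions of $(P)$ are understood in this sense. Writing $x=(x_1,x')$, we impose the usual conditions on $\Omega$ and $f$.
\begin{enumerate}
\item[$(D)$] $\Omega$ is open and bounded, and $(sx_1,x')\in\Omega$ whenever $x\in\Omega$ and $|s|\le1$.
\item[$(F1)$] $f:\Omega\times\R\to\R$ is a Carath\'eodory function, and $f(x,\cdot)$ is Lipschitz on bounded sets, uniformly in $x\in\Omega$.
\item[$(F2)$] $f(sx_1,x',t)\ge f(x,t)$ whenever $x\in\Omega$, $t\in\R$ and $|s|\le1$.
\end{enumerate}
A function $u$ is \emph{symmetric in $x_1$} if $u(-x_1,x')=u(x)$ a.e. Following \cite{JW16}, we call it \emph{strictly decreasing in $|x_1|$} on an open set $D$ if
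\[
\essinf_{x\in C}\,[u(2\lambda-x_1,x')-u(x)]>0\qquad\text{for all $\lambda\ne0$ and all compact $C\subset\{x\in D: x_1/\lambda>1\}$.}
\]
The two properties of the kernel which turn out to be decisive are the following.
\begin{enumerate}
\item[$(J1)$] $\int_{\R^N}J(z)\,dz=\infty$.
\item[$(M)$] After a change of $J$ on a null set, $J(s,z')\ge J(t,z')$ for all $z'\in\R^{N-1}$ and $0<|s|\le|t|$.
\end{enumerate}

Jarohs and Weth \cite[Theorem 1.1]{JW16} assumed $(J1)$ together with the strict inequality
\begin{equation}\label{strict}
J(s,z')>J(t,z')\qquad\text{for all $z'\in\R^{N-1}$ and $|s|<|t|$.}
\end{equation}
They proved that every bounded nonnegative solution of $(P)$ is then symmetric in $x_1$, and that it is either zero or strictly decreasing in $|x_1|$. They raised the question of a similar result for kernels of finite range, such as
\begin{equation}\label{trunc}
J(z)=1_{B_r(0)}(z)\,|z|^{-N-\alpha},\qquad \alpha\in(0,2),\ r>0,
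\end{equation}
and they obtained one for a.e. positive solutions, assuming $(M)$ and the validity of \eqref{strict} near the origin \cite[Theorem 1.4]{JW16}.

Our first theorem contains both results and dispenses with strict monotonicity. Let $\Sigma_J$ be the set consisting of the origin and of all points which have no neighborhood where $J$ coincides a.e. with a function of $z'$ alone.

\begin{thm}\label{main}
Assume $(J0)$, $(J1)$, $(M)$, $(D)$, $(F1)$ and $(F2)$, and let $u\in\cD(\Omega)\cap L^\infty(\Omega)$ be a nonnegative solution of $(P)$. Suppose that at least one of the following conditions holds.
\begin{enumerate}
\item[(a)] $u>0$ a.e. in $\Omega$.
\item[(b)] $\Sigma_J$ contains the axis $\{z'=0\}$.
\item[(c)] $J$ is locally bounded in $\R^N\setminus\{0\}$, and $f(\cdot,0)$ is bounded and differentiable with respect to $x_1$ in $\Omega$.
\end{enumerate}
Then $u$ is symmetric in $x_1$. On each connected component $D$ of $\Omega$, either $u\equiv0$, or $u$ is strictly decreasing in $|x_1|$ and $\essinf_Cu>0$ for all compact $C\subset D$.

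If, in addition, $\Sigma_J$ contains the hyperplane $\{z_1=0\}$, then the same case of this alternative occurs on all components.
\end{thm}

\begin{rem}\label{examples}
(i) Condition \eqref{strict} gives $\Sigma_J=\R^N$. So \cite[Theorem 1.1]{JW16} follows from case (b) and the last assertion, while \cite[Theorem 1.4]{JW16} follows from case (a).

(ii) Condition (c) on $f$ is automatic if $f=f(u)$, and it places no restriction on the sign of $f(x,0)$. It applies to every kernel $J(z)=k(|z|_\sharp)$ satisfying $(J0)$ and $(J1)$, where $k:(0,\infty)\to[0,\infty)$ is nonincreasing and $|\cdot|_\sharp$ is a norm which is even in $z_1$. This includes \eqref{trunc}, step functions $k$, and the maximum norm. For $N\ge2$ it also applies to $1_{\{|z_1|<|z'|\}}|z|^{-N-\alpha}$.

(iii) The hyperplane condition in the last assertion is necessary. Suppose that $J$ is independent of $z_1$ near $\zeta=(0,\zeta')\ne0$. For small $\delta$, let $\Omega=B_\delta(0)\cup B_\delta(\zeta)$, and let $u\in\cD(B_\delta(0))$ solve $Iu+u=1$ in $B_\delta(0)$, so that $0\le u\le1$. Then $u$ solves $(P)$ with $f(x,t)=1-t$ on $B_\delta(0)$ and $f(x,t)=-(J*u)(x)$ on $B_\delta(\zeta)$. This $f$ does not depend on $x_1$, and $u$ vanishes on exactly one component.
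\end{rem}

Our second theorem shows that symmetry is lost for \emph{every} kernel which violates $(J1)$ or $(M)$, however small the violation is and however far from the origin it takes place.

\begin{thm}\label{converse}
Assume $(J0)$, and suppose that $(J1)$ or $(M)$ fails. Then there are a ball $\Omega$ centered at $0$ and a function $f\in C^\infty(\R^N\times\R)$ satisfying $(F1)$ and $(F2)$ such that $(P)$ has a bounded solution which is positive a.e. in $\Omega$ and not symmetric in $x_1$.
\end{thm}

The two theorems together yield the following characterization.

\begin{cor}\label{char}
For a kernel satisfying $(J0)$, the following statements are equivalent.
\begin{enumerate}
\item[(i)] $J$ satisfies $(J1)$ and $(M)$.
\item[(ii)] Whenever $(D)$, $(F1)$ and $(F2)$ hold, all bounded a.e. positive solutions of $(P)$ are symmetric in $x_1$.
\item[(iii)] Whenever $(D)$, $(F1)$ and $(F2)$ hold, all bounded a.e. positive solutions of $(P)$ are symmetric in $x_1$ and strictly decreasing in $|x_1|$.
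\end{enumerate}
If $J$ is locally bounded in $\R^N\setminus\{0\}$, they are also equivalent to
\begin{enumerate}
\item[(iv)] Whenever $\Omega$ is connected, $f\in C^1(\R^N\times\R)$ and $(D)$, $(F2)$ hold, every bounded nonnegative solution of $(P)$ is symmetric in $x_1$ and is either zero or strictly decreasing in $|x_1|$.
\end{enumerate}
\end{cor}

Let us compare these results with earlier work. For the Laplacian, the symmetry of positive solutions in sets satisfying $(D)$ is due to \cite{GNN} and to Berestycki and Nirenberg \cite{BN}. Pol\'a\v cik \cite{P} proved the symmetry of nonnegative solutions for a class of second order equations. Such solutions may have interior zeros, as $1+\cos x$ on $(-3\pi,3\pi)$ shows. For the fractional Laplacian we refer to \cite{BLW,CLL}, and for further classes of nonlocal operators to \cite{BL,LX}. The results closest to ours are those of \cite{JW16} and of Jarohs \cite{J16}, who treats radial nonincreasing kernels which are strictly decreasing near the origin. A strong maximum principle under minimal assumptions on the kernel, without antisymmetry, is proved in \cite{JW19}. For the geometric problem of constant nonlocal curvature, Bucur and Fragal\`a \cite{BF} used moving planes with locally integrable radial kernels which are merely nonincreasing, and they found that flat parts of the kernel allow unions of several balls. We are not aware of an earlier result like Theorem~\ref{converse}.

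In \cite{JW16}, the absence of interior zeros is derived from the long range interaction expressed by \eqref{strict}. Case (c) of Theorem~\ref{main} shows that an arbitrarily short range suffices, so that $1+\cos x$ has no counterpart for the kernels \eqref{trunc} and $f=f(u)$. On the other hand, \cite[Theorem 1.1]{JW16} does not extend verbatim to these kernels.

\begin{thm}\label{bumps}
Let $J$ be radial and radially nonincreasing with bounded support, and assume $(J0)$ and $(J1)$. Then there are a convex set $\Omega$ satisfying $(D)$, a constant $\Lambda>0$ and a bounded function $g$ such that $f(x,t)=\Lambda t+g(x)$ satisfies $(F1)$ and $(F2)$, and $(P)$ has a bounded nonnegative solution $u\not\equiv0$ which vanishes on a nonempty open subset of $\Omega$.
\end{thm}

Thus the alternative in Theorem~\ref{main} is false if (a), (b) and (c) are all dropped. The solution in Theorem~\ref{bumps} is still symmetric. We do not know whether symmetry alone persists for all nonnegative solutions when none of (a), (b), (c) holds.

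The proof of Theorem~\ref{main} uses the weak form of the moving plane method from \cite{JW16}. Without \eqref{strict}, the plane may stop at a position $\lambda>0$ because a part of $u$ is symmetric about it. We show that $u$ must then vanish on a gap behind this part. In the gap the equation reads $J*u=-f(x,0)$. The symmetric part gives $J*u$ a positive slope at the edge of the gap, which the rest of $u$ cannot cancel, whereas $f(\cdot,0)$ has a minimum there. This is incompatible with (c). For Theorem~\ref{converse} we use a defect of monotonicity of $J$ to pin a transition layer of a bistable equation away from the center. For differential equations with variable coefficients, such pinning is a classical phenomenon, see \cite{AMP}. The variational problem behind Theorem~\ref{bumps} is a nonlocal analogue of the one for Nash's inequality, whose optimizers have compact support by a result of Carlen and Loss \cite{CL}.

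Section~\ref{sec:prel} contains facts on the resolvent of $I$ and on zero sets of solutions. In Section~\ref{sec:lin} we prove a strong maximum principle for antisymmetric functions under $(M)$. Theorems~\ref{main}, \ref{converse} and \ref{bumps} are proved in Sections~\ref{sec:main}, \ref{sec:conv} and \ref{sec:bumps}, respectively.

\section{Preliminaries}\label{sec:prel}

We write $B_r(x)$ and $B_r'(x')$ for open balls in $\R^N$ and $\R^{N-1}$, $|A|$ for Lebesgue measure, $e_1$ for the first coordinate vector, and $w^\pm=\max\{\pm w,0\}$. If $N=1$, then $\R^{N-1}$ is a single point of measure one. Limits of measurable functions along lines are essential limits.

Assume $(J0)$. For $\eta\in C_c^\infty(\R^N)$, the function $I\eta$ is bounded, Lipschitz and in $L^2(\R^N)$, and $\cJ(\eta,w)=\int wI\eta\,dx$ for $w\in\cH$. With the symbol $\psi(\xi):=\int(1-\cos(\xi\cdot z))J(z)\,dz$ we have $\cJ(w,w)=\int\psi|\hat w|^2\,d\xi$. The integrable kernels
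\[
J_n:=\min\{J,n\}\,1_{B_n(0)}
\]
increase to $J$, and their symbols $\psi_n$ increase to $\psi$. The facts in the next lemma are known, see \cite[Lemma 2.1]{JW16} and \cite{JW20}.

\begin{lemma}\label{small}
Assume $(J1)$.
\begin{enumerate}
\item[(i)] For each $L>0$ there is $s>0$ such that $\cJ(w,w)\ge(L+1)\|w\|_{2}^2$ for all $w\in\cH$ with $|\{w\ne0\}|\le s$.
\item[(ii)] A sequence $(w_k)$ for which $\cJ(w_k,w_k)+\|w_k\|_2^2$ is bounded and $\sup_k\int_{|x|>R}w_k^2\,dx\to0$ as $R\to\infty$ has a subsequence converging in $L^2(\R^N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\|J_n\|_1\to\infty$, (i) follows from
\[
\cJ(w,w)\ge\|J_n\|_1\|w\|_2^2-\int w\,(J_n*w)\,dx\ge\bigl(\|J_n\|_1-n|\{w\neq0\}|\bigr)\|w\|_2^2 .
\]
By the Riemann--Lebesgue lemma, $\psi_n(\xi)\to\|J_n\|_1$ as $|\xi|\to\infty$. Hence $\psi(\xi)\to\infty$, and (ii) follows from the Kolmogorov--Riesz theorem.
\end{proof}

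By the L\'evy--Khintchine theorem \cite[Theorem 8.1]{Sato}, $e^{-t\psi}$ is the characteristic function of an even probability measure $\mu_t$ for every $t>0$. For $\eps>0$ we put
\[
\Gamma_\eps:=\int_0^\infty e^{-t}\mu_{\eps t}\,dt .
\]
This is an even probability measure with characteristic function $(1+\eps\psi)^{-1}$, and it converges weakly to $\delta_0$ as $\eps\to0$. Under $(J1)$ it is absolutely continuous. Indeed, the compound Poisson law with characteristic function $e^{-t\psi_n}$ is a convolution factor of $\mu_t$, and it is absolutely continuous except for an atom of mass $e^{-t\|J_n\|_1}$, which tends to $0$. In particular, under $(J1)$, $\Gamma_\eps*w$ is continuous for bounded $w$.

\begin{lemma}\label{comparison}
Let $\Omega$ be open and bounded, $v\in\cD(\Omega)$ and $0\le g\in L^2(\R^N)$. If $\eps\cJ(v,\phi)+\int v\phi\,dx\le\int g\phi\,dx$ for all nonnegative $\phi\in\cD(\Omega)$, then $v\le\Gamma_\eps*g$ a.e.
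\end{lemma}

\begin{proof}
The function $V:=\Gamma_\eps*g\ge0$ belongs to $\cH$ and satisfies $\eps\cJ(V,\phi)+\int V\phi=\int g\phi$ for all $\phi\in\cH$. With $\phi=(v-V)^+\in\cD(\Omega)$ we get $\|\phi\|_2^2\le-\eps\cJ(v-V,\phi)\le0$.
\end{proof}

The zero sets which we shall meet need not have interior points. The equation can nevertheless be evaluated on them.

\begin{lemma}\label{zeroset}
Let $\Omega$ be open and bounded, and let $0\le u\in\cD(\Omega)$ satisfy $Iu=F$ in $\Omega$ with $F\in L^\infty(\Omega)$. Then $F=-J*u$ a.e. on $\Omega\cap\{u=0\}$.
\end{lemma}

\begin{proof}
Let $\eta\in C_c^\infty(\Omega)$ with $0\le\eta\le1$. By $(J0)$ and the Cauchy--Schwarz inequality,
\[
Y(x):=\int(\eta(x)-\eta(y))(u(x)-u(y))J(x-y)\,dy
\]
belongs to $L^2(\R^N)$. For $\phi\in C_c^\infty(\R^N)$, expanding the integrands gives
\[
\cJ(\eta u,\phi)=\cJ(u,\eta\phi)+\cJ(\eta,u\phi)-\int Y\phi\,dx=\int\tilde F\phi\,dx,\qquad\tilde F:=\eta F+uI\eta-Y\in L^2(\R^N).
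\]
So $\psi\,\widehat{\eta u}$ is the Fourier transform of $\tilde F$. Since $\psi_n\uparrow\psi$, it follows that $\|J_n\|_1\eta u-J_n*(\eta u)\to\tilde F$ in $L^2(\R^N)$. By monotone convergence, $\tilde F=-J*(\eta u)$ a.e. on $\{u=0\}$. On $\{u=0,\ \eta=1\}$ we also have $\tilde F=F+J*((1-\eta)u)$ by definition. As $\eta$ was arbitrary, the claim follows.
\end{proof}

Neither $\partial\Omega$ nor $J$ is assumed to have any regularity. As a substitute we use the involution
\begin{equation}\label{T}
T:\R^{N-1}\times\R^N\to\R^{N-1}\times\R^N,\qquad T(x',z):=(x'+z',-z).
\end{equation}
It preserves Lebesgue measure and the measures $dx'\,\Gamma_\eps(dz)$. For any function $b$ of $x'$, it interchanges the conditions $b(x')+z_1<b(x'+z')$ and $b(x')+z_1>b(x'+z')$. Thus, on average, half of the jumps starting on a measurable graph end on either side of it.

\begin{lemma}\label{graph}
Let $A=-A\subset\R^N$ be measurable with $|A\cap B_\rho(0)|>0$ for all $\rho>0$. Let $E\subset\R^{N-1}$ and $b:E\to\R$ be measurable. Then, for a.e. $x'\in E$,
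\[
\bigl|\{z\in A:\ x'+z'\in E,\ b(x')+z_1<b(x'+z')\}\bigr|>0 .
\]
\end{lemma}

\begin{proof}
Suppose that the set $E_*$ of points where this fails has positive measure. Then $|E_*\cap(E_*-z')|>0$ for all small $z'$. So the $T$-invariant set $\{(x',z)\in E_*\times A: x'+z'\in E_*\}$ has positive measure. Its subset where $b(x')+z_1<b(x'+z')$ is null by the definition of $E_*$. Applying $T$, the same holds for the reverse inequality. Equality also holds only on a null set, which is a contradiction.
\end{proof}

\begin{lemma}\label{nojump}
Assume $(J1)$, and let $u$ be as in Lemma~\ref{zeroset} and bounded. Then a.e. $x'\in\R^{N-1}$ has the following property: if $u(\cdot,x')=0$ a.e. on a nondegenerate interval with a finite endpoint $t_0$, then $u(t,x')\to0$ as $t\to t_0$.
\end{lemma}

\begin{proof}
Since $u(-x)$ satisfies the same assumptions in $-\Omega$, it suffices to treat left endpoints. Fix rationals $p<q$. Let $E$ be the bounded measurable set of those $x'$ for which $u(\cdot,x')$ vanishes a.e. on $(p,q)$ but not a.e. on $(-\infty,q)$. For $x'\in E$, let $b(x')$ be the least number such that $u(\cdot,x')=0$ a.e. on $(b(x'),q)$. For $0<\delta<q-p$ put
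\[
\omega_\delta(x'):=\esssup_{|t-b(x')|<\delta}u(t,x'),\qquad\omega(x'):=\lim_{\delta\to0}\omega_\delta(x'),
\]
and extend $b$, $\omega_\delta$, $\omega$ by zero outside $E$. We have to show that $\omega=0$ a.e.

By Lemma~\ref{comparison}, $u\le\Gamma_\eps*u+\eps\|F\|_\infty$ a.e., and the right hand side is continuous. With $dm_\eps:=dx'\,\Gamma_\eps(dz)$ we therefore have
\[
\int\omega\,dx'\le\int_{E\times\R^N}u(b(x')+z_1,x'+z')\,dm_\eps+\eps\|F\|_\infty|E| .
\]
Fix $\delta$ and let $\eps\to0$. Since translations are continuous in $L^1(\R^{N-1})$, the part of $E\times\R^N$ where $x'+z'\notin E$ or $|b(x')+z_1-b(x'+z')|\ge\delta$ has $m_\eps$-measure $o(1)$. As $\Gamma_\eps$ is absolutely continuous, on the remaining part the integrand is a.e. at most $1_S\,\omega_\delta(x'+z')$, where $S:=\{(x',z):b(x')+z_1<b(x'+z')\}$. Using $T$, and then once more the continuity of translations, we find
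\[
\int_S\omega_\delta(x'+z')\,dm_\eps=\int_{T(S)}\omega_\delta(x')\,dm_\eps,\qquad
\int_S\omega_\delta(x'+z')\,dm_\eps=\int_S\omega_\delta(x')\,dm_\eps+o(1).
\]
We add these identities. Since $S\cap T(S)=\emptyset$, we obtain $\int\omega\le\frac12\int\omega_\delta$. Letting $\delta\to0$ gives $\int\omega\le\frac12\int\omega$, so $\omega=0$ a.e.
\end{proof}

\section{The linear problem for antisymmetric functions}\label{sec:lin}

In this section and the next we assume $(J0)$, $(J1)$ and $(M)$. After a change on a null set, each function $J(\cdot,z')=J(\cdot,-z')$ is even, and on $(0,\infty)$ it is finite, right continuous and nonincreasing with limit $0$ at infinity. So there are measures $\nu_{z'}$ on $(0,\infty)$ with
\[
J(t,z')=\nu_{z'}\bigl((|t|,\infty)\bigr)\quad\text{for $t\neq0$,}\qquad\text{and we put}\quad d\nu(z):=\nu_{z'}(dz_1)\,dz'\quad\text{on $\{z_1>0\}$.}
\]
By $(J0)$ and monotonicity,
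\begin{equation}\label{nufinite}
\nu(\{z_1>d\})=\int_{\R^{N-1}}J(d,z')\,dz'<\infty\qquad\text{for all $d>0$.}
\end{equation}
A point $z\ne0$ with $z_1\ge0$ lies in $\Sigma_J$ if and only if each of its neighborhoods has positive $\nu$-measure.

Fix $\lambda\in\R$, let $H:=\{x_1>\lambda\}$, and write $\bar x=Q(x):=(2\lambda-x_1,x')$. We call $v$ antisymmetric if $v\circ Q=-v$. For $x,y\in H$ with $x_1\neq y_1$ put
\begin{equation}\label{K}
K(x,y):=J(x-y)-J(x-\bar y)=\nu_{y'-x'}\bigl((|x_1-y_1|,\,x_1+y_1-2\lambda]\bigr)\ge0,
\end{equation}
and let $\kappa(x):=\int_HJ(x-\bar y)\,dy$. The next lemma is essentially \cite[Lemma 3.2]{JW16}.

\begin{lemma}\label{form}
Let $v\in\cH$ be antisymmetric. Then $1_Hv^\pm\in\cH$, and for all $\phi\in\cH$ vanishing outside $H$,
\begin{equation}\label{formula}
\cJ(v,\phi)=\frac12\int_H\int_H(v(x)-v(y))(\phi(x)-\phi(y))K(x,y)\,dxdy+2\int_H\kappa v\phi\,dx .
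\end{equation}
Moreover, $w:=1_Hv^-$ satisfies $\cJ(w,w)\le-\cJ(v,w)$.
\end{lemma}

\begin{proof}
We have
\[
\cJ(v,v)=\int_H\int_H\bigl[(v(x)-v(y))^2J(x-y)+(v(x)+v(y))^2J(x-\bar y)\bigr]dxdy .
\]
Since $K\ge0$, this gives $\int_H\kappa v^2<\infty$. Hence $1_Hv\in\cH$, and then $1_Hv^\pm\in\cH$. Formula \eqref{formula} follows by reflecting the integrals over $\R^N\setminus H$. We apply it to the antisymmetric function $v+w-w\circ Q$, which equals $v^+$ on $H$, and get $\cJ(v+w-w\circ Q,w)\le0$. Finally, $\cJ(w\circ Q,w)\le0$, because these two functions are nonnegative and their product is zero.
\end{proof}

The kernel $K$ may vanish on large sets arbitrarily close to the diagonal. What remains of strict monotonicity is encoded in the sets
\[
A_d:=\{z:\ 0<|z_1|<d,\ J(z)>J(d,z')\}=-A_d,\qquad d>0 .
\]
Since $J$ is not integrable near $0$, \eqref{nufinite} shows that $|A_d\cap B_\rho(0)|>0$ for all $\rho>0$. Moreover,
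\begin{equation}\label{Kpos}
x+z\in H\quad\text{and}\quad K(x,x+z)\ge J(z)-J(d,z')>0\qquad\text{if $x_1>\lambda+d$ and $z\in A_d$.}
\end{equation}

\begin{prop}\label{smp}
Let $G\subset H$ be open, bounded and connected, and let $L\ge0$. Let $v\in\cH$ be antisymmetric with $v\ge0$ in $H$ and
\[
\cJ(v,\phi)\ge-L\int_Gv\phi\,dx\qquad\text{for all nonnegative $\phi\in\cD(G)$.}
\]
Then either $\essinf_Cv>0$ for all compact $C\subset G$, or
\begin{equation}\label{deg}
v=0\ \text{ a.e. in $G$}\qquad\text{and}\qquad\int_HK(x,y)v(y)\,dy=0\ \text{ for every $x\in G$.}
\end{equation}
\end{prop}

\begin{proof}
Let $W$ be the open set of points of $G$ near which $v$ has a positive essential infimum. We first show that
\begin{equation}\label{claim}
\int_HK(x_0,y)v(y)\,dy=0\qquad\text{for every $x_0\in G\setminus W$.}
\end{equation}
Suppose that the integral is positive for some $x_0\in G$. Then there are $\delta>0$ and a compact set $M\subset H\setminus\{x_0\}$ with $v\ge\delta$ on $M$ and $\int_MK(x_0,y)\,dy>0$. As $J$ is integrable away from $0$, the function $x\mapsto\int_MK(x,y)\,dy$ is continuous near $x_0$. So it is at least some $m>0$ on a ball $B\subset G\setminus M$ centered at $x_0$. Choose $\zeta\in C_c^\infty(B)$ with $0\le\zeta\le1$ and $\zeta=1$ near $x_0$. For $t>0$ let $g:=t(\zeta-\zeta\circ Q)-v$ and $w:=1_Hg^+\in\cD(B)$. In formula \eqref{formula} for $\cJ(g,w)$, all integrands are nonnegative. Keeping only $B\times M$ and $M\times B$, and using that $v\le t$ where $w>0$, we get
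\[
\delta m\int w\,dx\le\cJ(g,w)\le t\bigl(\|I(\zeta-\zeta\circ Q)\|_\infty+L\bigr)\int w\,dx .
\]
For small $t$ this forces $w=0$. Hence $v\ge t$ a.e. near $x_0$, so $x_0\in W$. This proves \eqref{claim}.

Now let $x_0\in G\setminus W$. Choose $d>0$ with $B_{3d}(x_0)\subset G$, and put $A:=A_d\cap B_d(0)$. By \eqref{Kpos} and \eqref{claim}, $v(x_0+z)=0$ for a.e. $z\in A$. Since $v>0$ a.e. in $W$, we have $x_0+z\in G\setminus W$ for a.e. $z\in A$. Applying \eqref{Kpos} and \eqref{claim} at these points gives
\[
\int v(x_0+z)\,(1_A*1_A)(z)\,dz=\int_A\int_Av(x_0+z+\tilde z)\,d\tilde z\,dz=0 .
\]
The function $1_A*1_A$ is continuous and equals $|A|>0$ at the origin. So $v=0$ a.e. near $x_0$. Thus $G\setminus W$ is open and $v=0$ a.e. there. Since $G$ is connected, $W=G$ or $W=\emptyset$.
\end{proof}

We record two consequences of \eqref{deg}. By Fubini's theorem,
\begin{equation}\label{deg1}
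v(y)=0\qquad\text{for a.e. $y\in H$ with $\int_GK(x,y)\,dx>0$.}
\end{equation}
Furthermore, inserting \eqref{K} and changing the order of integration, we see that for every $x\in G$ and $\nu$-a.e. $z$,
\begin{equation}\label{deg2}
v(\cdot,x'+z')=0\quad\text{a.e. on the interval }\bigl(\lambda+|x_1-\lambda-z_1|,\ x_1+z_1\bigr).
\end{equation}

\section{Proof of the symmetry theorem}\label{sec:main}

Let the assumptions of Theorem~\ref{main} hold, and let $L$ be a Lipschitz constant of the functions $f(x,\cdot)$ on $[0,\|u\|_\infty]$. By $(D)$ we have $\Omega=\{|x_1|<\ell(x')\}$ with a bounded lower semicontinuous function $\ell\ge0$. For $\lambda\ge0$ we put
\[
H_\lambda:=\{x_1>\lambda\},\quad Q_\lambda(x):=(2\lambda-x_1,x'),\quad\Omega_\lambda:=\Omega\cap H_\lambda,\quad v_\lambda:=u\circ Q_\lambda-u .
\]
The components of $\Omega_\lambda$ are the sets $G=\{x: x'\in G',\ \lambda<x_1<\ell(x')\}$, where the \emph{base} $G'$ is a component of the open set $\{\ell>\lambda\}$. For nonnegative $\phi\in\cD(\Omega_\lambda)$ we may test $(P)$ with $\phi\circ Q_\lambda-\phi$. By $(F1)$ and $(F2)$ this gives
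\begin{equation}\label{lin}
\cJ(v_\lambda,\phi)=\int_{\Omega_\lambda}\bigl[f(Q_\lambda x,u(Q_\lambda x))-f(x,u(x))\bigr]\phi\,dx\ge-L\int_{\Omega_\lambda}|v_\lambda|\phi\,dx .
\end{equation}
The function $\check u:=u\circ Q_0$ satisfies the same assumptions as $u$, and we define $\check v_\lambda$ accordingly. Everything proved for $u$ also holds for $\check u$.

We call $\lambda\ge0$ \emph{admissible} if $v_\tau\ge0$ and $\check v_\tau\ge0$ a.e. in $H_\tau$ for all $\tau\ge\lambda$. The number $\sup\ell$ is admissible, and $\tau\mapsto v_\tau$ is continuous in $L^2(\R^N)$. So the admissible numbers form an interval $[\lambda_0,\infty)$. If $\lambda>0$ is admissible, Proposition~\ref{smp} applies to $v_\lambda$ on each component $G$ of $\Omega_\lambda$. We call $G$ \emph{degenerate} if \eqref{deg} holds. There are only countably many components. Hence, for a.e. $x'$ with $\ell(x')>\lambda$,
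\begin{equation}\label{dich}
\begin{gathered}
\text{either $v_\lambda(\cdot,x')>0$ a.e. on $(\lambda,\ell(x'))$,}\\
\text{or $v_\lambda(\cdot,x')=0$ a.e. there and $x'$ lies in the base of a degenerate component.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lines}
Let $\lambda\ge0$ be admissible. For a.e. $x'$ with $\ell(x')>\lambda$, the function $u(\cdot,x')$ agrees a.e. on $(\lambda,\infty)$ with a nonincreasing function which is either constant or strictly decreasing on $(\lambda,\ell(x'))$.
\end{lemma}

\begin{proof}
For a.e. $x'$, both \eqref{dich} and the inequality $v_\tau(\cdot,x')\ge0$ a.e. on $(\tau,\infty)$ hold for all rational $\tau>\lambda$. By continuity of translations, the inequality extends to all $\tau>\lambda$, which gives the monotonicity. Suppose that the monotone representative is constant on some open subinterval of $(\lambda,\ell(x'))$, and let $(p,q)$ be a maximal such interval. For rational $\tau\in(p,q)$, the function $v_\tau(\cdot,x')$ vanishes near $\tau$, hence a.e. on $(\tau,\ell(x'))$. If $q<\ell(x')$, a choice $\tau>(p+q)/2$ shows that the interval of constancy extends beyond $q$. If $q=\ell(x')$ and $p>\lambda$, a choice $\tau<(p+q)/2$ shows that it extends beyond $p$. So $(p,q)=(\lambda,\ell(x'))$.
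\end{proof}

\begin{lemma}\label{gap}
Let $\lambda>0$ be admissible, and let $G$ be a degenerate component of $\Omega_\lambda$. Put $a(x'):=2\lambda-\ell(x')$. For a.e. $x'\in G'$, the function $v_\lambda$ vanishes a.e. in a neighborhood of $(\ell(x'),x')$ in $\R^N$, and there is $\eta>0$ with $a(x')-\eta>-\ell(x')$ such that
\begin{equation}\label{gapeq}
v_\lambda(\cdot,x')=0\ \text{ a.e. on }(\lambda,\ell(x')+\eta),\qquad u(\cdot,x')=0\ \text{ a.e. on }(a(x')-\eta,a(x')).
\end{equation}
\end{lemma}

\begin{proof}
Let $x'\in G'$ satisfy the conclusion of Lemma~\ref{graph} with $E=G'$, $b=\ell$ and $A=A_d$ for all rational $d>0$. Fix such a $d$ with $\ell(x')>\lambda+2d$. The function
\[
y\mapsto\bigl|\{z\in A_d:\ y+z\in G\cap H_{\lambda+d}\}\bigr|
\]
is continuous, being a convolution of a bounded and an integrable function. It is positive at $(\ell(x'),x')$. Wherever it is positive, \eqref{Kpos} gives $\int_GK(x,y)\,dx>0$. So the first assertion follows from \eqref{deg1}. Fubini's theorem, applied on the largest open set where $v_\lambda=0$ a.e., gives the first part of \eqref{gapeq}. The second part follows because $u(t,x')=0$ for $t>\ell(x')$.
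\end{proof}

The next proposition is the main step of the proof.

\begin{prop}\label{key}
Let $\lambda>0$ be admissible, and let $G$ be a degenerate component of $\Omega_\lambda$. Then $u=0$ a.e. in $G$.
\end{prop}

\begin{proof}
Let $E$ be the set of those $x'\in G'$ for which $u(\cdot,x')$ does not vanish a.e. on $(\lambda,\ell(x'))$. We assume that $|E|>0$ and derive a contradiction in each of the three cases of Theorem~\ref{main}.

\medskip\noindent
\emph{Case (a).} By \eqref{gapeq}, $u$ vanishes on a subset of $\Omega$ of positive measure, which is excluded.

\medskip\noindent
\emph{Case (b).} Let $y\in H_\lambda$ with $y'\in G'$, and put $t:=y_1-\lambda$. Choose $\delta\in(0,t/2)$ with $(\lambda,\lambda+2\delta)\times B'_\delta(y')\subset G$. Integrating \eqref{K} over $\lambda+\delta<x_1<\lambda+2\delta$ and $x'\in B_\delta'(y')$, we get
\[
\int_GK(x,y)\,dx\ge\delta\,\nu\bigl((t-\delta,t+\delta)\times B'_\delta(0)\bigr)>0,
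\]
since $te_1\in\Sigma_J$. By \eqref{deg1}, $u(\cdot,x')$ is symmetric about $\lambda$ on the whole line for a.e. $x'\in G'$. This argument applies to all admissible positive parameters and all degenerate components, for $u$ as well as for $\check u$.

For a.e. $x'\in E$ it follows that $\check u(\cdot,x')=0$ a.e. on $(\ell(x')-2\lambda,\infty)$. Take a rational $\tau$ with $\max\{\lambda,\ell(x')-2\lambda\}<\tau<\ell(x')$. Then $\check v_\tau(\cdot,x')$ vanishes near $\tau$. Outside a null set of $x'$, \eqref{dich} and the preceding paragraph show that $\check u(\cdot,x')$ is symmetric about $\tau$. Thus $u(\cdot,x')$ is symmetric about both $\lambda$ and $-\tau$. It is therefore periodic, and having bounded support it is zero. This contradicts $x'\in E$.

\medskip\noindent
\emph{Case (c).} Now $f(\cdot,u)$ is bounded, so Lemmas~\ref{zeroset} and \ref{nojump} apply. In particular, $u(t,x')\to0$ as $t\to\ell(x')$ for a.e. $x'$. By Lemma~\ref{lines}, after removing a null set from $E$, the function $u(\cdot,x')$ is strictly decreasing on $(\lambda,\ell(x'))$ for all $x'\in E$. We fix $x'\in E$ outside the countably many null sets which arise below. Let $a:=a(x')$ and $\eta$ be as in Lemma~\ref{gap}, and put
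\[
g(t):=f(t,x',0)\qquad\text{for $|t|<\ell(x')$.}
\]

\noindent\emph{Claim 1: $g'(a)=0$.}

By \eqref{formula} and \eqref{deg}, $\cJ(v_\lambda,\phi)=0$ for all $\phi\in C_c^\infty(G)$. So \eqref{lin} gives $f(Q_\lambda x,u(x))=f(x,u(x))$ a.e. in $G$. Hence $|g(2\lambda-t)-g(t)|\le2Lu(t,x')$ for a.e. $t\in(\lambda,\ell(x'))$. Letting $t\uparrow\ell(x')$ and using $(F2)$, we find $g(a)=\inf g$. Since $|a|<\ell(x')$ and $g$ is differentiable, Claim 1 follows.

\smallskip
By \eqref{gapeq}, Lemma~\ref{zeroset} and the definition of $\nu$,
\begin{equation}\label{field}
-g(t)=(J*u)(t,x')=\int\int_{t-z_1}^{t+z_1}u(s,x'+z')\,ds\,d\nu(z)\qquad\text{for a.e. $t\in(a-\eta,a)$.}
\end{equation}
We write $u=U+R$, where $U(y):=u(\lambda+|y_1-\lambda|,y')$. Then $R=0$ in $H_\lambda$ and $R=v_\lambda\circ Q_\lambda\ge0$ outside $H_\lambda$. On a.e. line we use a representative of $U$ which is nonincreasing in $|y_1-\lambda|$. For $s<\lambda$ and $h>0$ put
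\[
P(s):=\int\bigl[U(s+z_1,x'+z')-U(s-z_1,x'+z')\bigr]d\nu(z),\qquad
\rho_h(z):=\frac1h\int_{a-h}^aR(s-z_1,x'+z')\,ds .
\]
The integrand in the definition of $P$ is nonnegative.

\smallskip\noindent
\emph{Claim 2: $\liminf_{s\uparrow a}P(s)>0$.}

Choose a rational $d>0$ with $a+d<\lambda$, and let
\[
Z:=\{z:\ 0<z_1\le d,\ x'+z'\in E,\ a+z_1>a(x'+z')\}.
\]
By Lemma~\ref{graph}, the points $\zeta\in A_d$ with $x'+\zeta'\in E$ and $\ell(x')+\zeta_1<\ell(x'+\zeta')$ form a set of positive measure. For each of them we have $a(x'+\zeta')<a+|\zeta_1|$. So $(|\zeta_1|,d]\times\{\zeta'\}\subset Z$, and $\nu_{\zeta'}((|\zeta_1|,d])=J(\zeta)-J(d,\zeta')>0$. Hence $\nu(Z)>0$.

Let $z\in Z$ and $y':=x'+z'$. The function $U(\cdot,y')$ is nondecreasing on $(-\infty,\lambda)$, and it is strictly increasing on $(a(y'),\lambda)$, an interval which contains $a+z_1$. Therefore
\[
\liminf_{s\uparrow a}\,[U(s+z_1,y')-U(s-z_1,y')]>0,
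\]
and Claim 2 follows from Fatou's lemma.

\smallskip\noindent
\emph{Claim 3: $\int\rho_h\,d\nu\to0$ as $h\to0$.}

By Lemma~\ref{gap}, $R=0$ a.e. near $(a,x')$. So there is $r>0$ such that, for $h<r$, the function $\rho_h$ vanishes $\nu$-a.e. outside the set
\[
\{z_1>r\}\cup\{z_1>0,\ r\le|z'|\le\diam\Omega\}.
\]
This set has finite $\nu$-measure by \eqref{nufinite} and the local boundedness of $J$. As $0\le\rho_h\le\|u\|_\infty$, it suffices to show that $\rho_h\to0$ $\nu$-a.e.

We first observe that a.e. $y'$ has the following property:
\begin{equation}\label{vcont}
\text{if $\lambda\le p<q$ and $v_\lambda(\cdot,y')=0$ a.e. on $(p,q)$, then $v_\lambda(t,y')\to0$ as $t\downarrow q$.}
\end{equation}
Indeed, if $q>\ell(y')$, then $v_\lambda(t,y')=u(2\lambda-t,y')$ for $t$ near $q$, and Lemma~\ref{nojump} applies. If $q\le\ell(y')$, then $y'$ lies in the base of a degenerate component by \eqref{dich}, and $v_\lambda(\cdot,y')$ vanishes a.e. near $q$ by \eqref{gapeq}.

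Now let $x_1\uparrow\ell(x')$ along a sequence in \eqref{deg2}. We find that, for $\nu$-a.e. $z$, the function $v_\lambda(\cdot,x'+z')$ vanishes a.e. on a nondegenerate interval with right endpoint $q=\ell(x')+z_1$. A Lebesgue null set of values $z'$ corresponds to a $\nu$-null set of points $z$. So \eqref{vcont} gives
\[
\rho_h(z)=\frac1h\int_q^{q+h}v_\lambda(t,x'+z')\,dt\to0\qquad\text{for $\nu$-a.e. $z$,}
\]
which proves Claim 3.

\smallskip
For a.e. small $h>0$ and a.e. $t\in(a-h,a)$, we obtain from \eqref{field} and $R\ge0$ that
\begin{align*}
g(a-h)-g(t)&=\int\int_{a-h}^t\bigl[u(s+z_1,x'+z')-u(s-z_1,x'+z')\bigr]ds\,d\nu(z)\\
&\ge\int_{a-h}^tP(s)\,ds-h\int\rho_h\,d\nu .
\end{align*}
We let $t\uparrow a$, divide by $h$ and let $h\to0$. Claims 2 and 3 give $g'(a)<0$, contrary to Claim 1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Symmetry.} Suppose that $\lambda_0>0$. By Propositions~\ref{smp} and \ref{key}, $v_{\lambda_0}>0$ a.e. on $H_{\lambda_0}\cap\{u>0\}$. For $0<\lambda<\lambda_0$, the function $w:=1_{H_\lambda}v_\lambda^-$ vanishes where $u$ does. Hence $w\in\cD(\Omega_\lambda)$ and
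\[
|\{w\ne0\}|\le|\Omega_\lambda\setminus\Omega_{\lambda_0}|+|\{x\in\Omega:\ v_\lambda(x)<0<v_{\lambda_0}(x)\}|\to0\qquad\text{as $\lambda\uparrow\lambda_0$.}
\]
By Lemma~\ref{form} and \eqref{lin}, $\cJ(w,w)\le L\|w\|_2^2$. So Lemma~\ref{small}(i) gives $w=0$ for all $\lambda$ close to $\lambda_0$. The same holds for $\check u$, contrary to the definition of $\lambda_0$. Thus $\lambda_0=0$. Since $\check v_0=-v_0$, it follows that $v_0=0$.

\emph{The alternative.} By Lemma~\ref{lines}, for a.e. $x'\in\{\ell>0\}$ the function $u(\cdot,x')$ is either constant or strictly decreasing on $(0,\ell(x'))$. Let $0<\lambda<\ell(x')$. By symmetry, $v_\lambda(\cdot,x')$ is a.e. zero on $(\lambda,\ell(x'))$ in the first case and a.e. positive there in the second. By Proposition~\ref{smp}, the same case occurs a.e. on each component of $\{\ell>\lambda\}$. Since $\lambda>0$ is arbitrary, the same case occurs a.e. near each point of $\{\ell>0\}$, and hence a.e. on the base of each component $D$ of $\Omega$.

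In the first case, all components of $D\cap H_\lambda$ are degenerate for all $\lambda>0$, and $u\equiv0$ in $D$ by Proposition~\ref{key}. In the second case none of them is degenerate, so $u$ is strictly decreasing in $|x_1|$ on $D$ by Proposition~\ref{smp} and symmetry. Given $x\in D$ with $x_1\ge0$, we then choose $\lambda>x_1$ with $Q_\lambda(x)\in D$. The inequality $u\ge v_\lambda\circ Q_\lambda$ shows that $u$ has a positive essential infimum near $x$.

\emph{The last assertion.} Suppose that $u\equiv0$ on a component $D_1$ and that $u$ is strictly decreasing in $|x_1|$ on a component $D_2$. Choose $x'$, $y'$ and $\delta>0$ with $(2\delta,x')\in D_1$ and $(0,3\delta)\times B'_\delta(y')\subset D_2$. We apply \eqref{deg2} with $\lambda=\delta$ and $x=(2\delta,x')$. Since $v_\delta>0$ a.e. in $D_2\cap H_\delta$, we obtain $\nu((0,\delta)\times B_\delta'(y'-x'))=0$. Hence $(0,y'-x')\notin\Sigma_J$.
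\end{proof}

\section{Proof of the symmetry breaking result}\label{sec:conv}

In this section we prove Theorem~\ref{converse}. Suppose first that $(J1)$ fails, so that $m:=\int J\,dz<\infty$. Let $\Omega=B_1(0)$ and $k:=8m+1$. Let $b=1$ on $\{x_1\le0\}$ and $b=3$ on $\{x_1>0\}$. The map $u\mapsto1_\Omega(b+k^{-1}J*u)$ is a contraction of the set $\{0\le u\le4\}$ in $L^\infty(\R^N)$. Its fixed point $u\in\cD(\Omega)$ satisfies $b\le u\le b+\frac12$ in $\Omega$, so it is positive and not symmetric. Choose $\beta\in C^\infty(\R)$ with $\beta(t)=k(t-1)$ on $[1,\frac32]$ and $\beta(t)=k(t-3)$ on $[3,\frac72]$. Then $Iu=mu-J*u=mu-\beta(u)$ in $\Omega$, as required.

From now on we assume that $(J1)$ holds and $(M)$ fails. Let $\mathcal S$ be the set of nonnegative functions in $C_c^\infty(\R^N)$ which are even in $x_1$ and nonincreasing in $|x_1|$.

\begin{lemma}\label{defect}
There are $h\in\mathcal S$ and $p,q\in\R$ with $|p|<q$ such that $h$ is constant in a neighborhood of the segment $[-q,q]\times\{0\}$ and $Ih(qe_1)<Ih(pe_1)$.
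\end{lemma}

\begin{proof}
Suppose not. Since $J$ is even and $\mathcal S$ is invariant under $x\mapsto-x$, we then have
\begin{equation}\label{nodefect}
Ih(pe_1)\le Ih(qe_1)
\end{equation}
whenever $|p|<|q|$ and $h\in\mathcal S$ is constant near $[-|q|,|q|]\times\{0\}$. Let $\varrho_\delta\in\mathcal S$ be the standard radial mollifier with support $\overline{B_\delta(0)}$. The function $J^\delta:=J*\varrho_\delta$ is smooth on $\{|z|>\delta\}$, and $J^\delta\to J$ at all Lebesgue points of $J$ in $\R^N\setminus\{0\}$.

If $N\ge2$, take $h(x)=\varrho_\delta(x_1,x'+z')$ with $|z'|>\delta$. It vanishes near the $x_1$-axis, and $Ih(te_1)=-J^\delta(t,z')$. So \eqref{nodefect} gives $J^\delta(q,z')\le J^\delta(p,z')$ for $|p|<|q|$.

If $N=1$, take $h=1_{(-l,l)}*\varrho_\delta$ with $l>\delta$. For $0<t<l-\delta$ we have $Ih(t)=\int_{l-t}^\infty J^\delta+\int_{l+t}^\infty J^\delta$. By \eqref{nodefect}, the derivative $J^\delta(l-t)-J^\delta(l+t)$ is nonnegative. So the even function $J^\delta$ is nonincreasing on $(\delta,\infty)$.

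In both cases, $J(q,z')\le J(p,z')$ for a.e. $z'$ and all Lebesgue points $(p,z')$, $(q,z')$ with $0<|p|<|q|$. Thus $J(t,z')=\esssup_{|s|>|t|}J(s,z')$ a.e., and $(M)$ holds, contrary to our assumption.
\end{proof}

\noindent\emph{The nonlinearity.} Let $h,p,q$ be as in Lemma~\ref{defect}, and choose a constant $A$ with $b:=A-Ih\ge1$ in $\R^N$. The function $b$ is bounded and Lipschitz. Define $c,\gamma>0$ by $b(pe_1)=c-4\gamma$ and $b(qe_1)=c+4\gamma$. Fix $\delta\in(0,q-|p|)$ so small that $h$ equals a constant $h_0$ on $Z:=(-q-\delta,q+\delta)\times B'_\delta(0)$, and
\[
b\le c-2\gamma\ \text{ on }Z\cap\{|x_1-p|\le\delta\},\qquad b\ge c+\gamma\ \text{ on }V:=B_{\delta/2}(qe_1).
\]
Note that $V\subset\{x_1>p\}$, while the mirror image of $V$ in $\{x_1=0\}$ lies in $Z\cap\{x_1<p\}$. Choose $\chi\in\mathcal S$ with $\chi\le1$, $\supp\chi\subset Z$ and $\chi=1$ on $V$. Let $\Omega$ be a ball centered at $0$ which contains $Z$ and $\supp h$. Put
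\[
S:=\sup b+2\gamma,\qquad\theta:=c+S,
\]
and let $\beta\in C^\infty(\R)$ be nondecreasing with $\beta=0$ on $(-\infty,\theta-\gamma]$ and $\beta=2S$ on $[\theta,\infty)$. For $\eps>0$, the function
\[
f(x,t):=\frac1\eps\Bigl[A+\frac{h(x)}\eps-t+\chi(x)\,\beta\Bigl(t-\frac{h_0}\eps\Bigr)\Bigr]
\]
is smooth and satisfies $(F1)$ and $(F2)$. For $v\in\cD(\Omega)$, the function $u=v+h/\eps$ solves $(P)$ if and only if
\begin{equation}\label{veq}
\eps Iv+v=b+\chi\beta(v)\qquad\text{in $\Omega$.}
\end{equation}
So it suffices to find, for small $\eps$, a bounded a.e. positive solution of \eqref{veq} which is not symmetric.

\medskip\noindent
\emph{A truncated problem.} Let $\chi_+:=\chi1_{\{x_1>p\}}$ and
\[
W(x,t):=\frac12(t-b(x))^2-\chi_+(x)\int_0^t\beta(s)\,ds,\qquad\cE_\eps(v):=\frac\eps2\cJ(v,v)+\int_\Omega W(x,v)\,dx .
\]
Since $\beta$ is bounded, $\cE_\eps$ is coercive on $\cD(\Omega)$, and its second term is continuous on $L^2(\Omega)$. By Lemma~\ref{small}(ii) and Fatou's lemma it has a minimizer $v\in\cD(\Omega)$. This satisfies
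\[
\eps Iv+v=b+\chi_+\beta(v)\ge1\qquad\text{in $\Omega$.}
\]
Testing with $v^-$ gives $v\ge0$, and Lemma~\ref{comparison} gives
\begin{equation}\label{upper}
v(x)\le(\Gamma_\eps*b)(x)+2S\,\Gamma_\eps(\{z:\ z_1>p-x_1\})\qquad\text{a.e.}
\end{equation}
In particular $v$ is bounded. By Lemma~\ref{zeroset}, $\eps Iv+v\le0$ a.e. on $\Omega\cap\{v=0\}$. So $v>0$ a.e. in $\Omega$.

\medskip\noindent
\emph{The truncation is inactive.} Let $\eps$ be so small that $\Gamma_\eps*b\le b+\gamma$ and $2S\,\Gamma_\eps(\{z_1>\delta\})\le\gamma$. Since $\Gamma_\eps$ is even, $\Gamma_\eps(\{z_1>0\})\le\frac12$. On $Z\cap\{p-\delta\le x_1\le p\}$, \eqref{upper} therefore gives $v\le c-\gamma+S$. On $\{x_1<p-\delta\}$ it gives $v\le\sup b+\gamma$. Hence
\begin{equation}\label{low}
v\le\theta-\gamma\qquad\text{a.e. on $Z\cap\{x_1\le p\}$.}
\end{equation}
Thus $\chi_+\beta(v)=\chi\beta(v)$, and $v$ solves \eqref{veq}.

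\medskip\noindent
\emph{The solution is not symmetric.} Let $W_0(x):=\min_tW(x,t)$. The least minimizer of $W(x,\cdot)$ is a measurable function of $x$ with values in $[b(x),b(x)+2S]$. Approximating it in $L^2(\Omega)$ by functions in $C_c^\infty(\Omega)$, we see that
\begin{equation}\label{limit}
\min_{\cD(\Omega)}\cE_\eps\to\int_\Omega W_0\,dx\qquad\text{as $\eps\to0$.}
\end{equation}
For $x\in V$ we have
\[
W_0(x)\le W(x,b(x)+2S)\le2S^2-2S\bigl(b(x)+2S-\theta\bigr)=-2S(b(x)-c)\le-2S\gamma .
\]
If $v$ were symmetric, \eqref{low} would give $v\le\theta-\gamma$, and hence $W(x,v)\ge0$, a.e. in $V$. Then $\cE_\eps(v)\ge\int_\Omega W_0\,dx+2S\gamma|V|$, which contradicts \eqref{limit} for small $\eps$. This completes the proof of Theorem~\ref{converse}.\qed

\section{Proof of the result for kernels of finite range}\label{sec:bumps}

Let $J$ be as in Theorem~\ref{bumps}, with $J=0$ outside $B_r(0)$. We first construct a single bump. Put
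\[
\Lambda:=\inf\bigl\{\cJ(w,w)+\|w\|_1^2:\ w\in\cH\cap L^1(\R^N),\ \|w\|_2=1\bigr\}.
\]
By the Riesz rearrangement inequality \cite[Theorem 3.7]{LL}, the quantity $\int w\,(J_n*w)\,dx$ does not decrease when $w$ is replaced by the symmetric decreasing rearrangement of $|w|$. Letting $n\to\infty$, we see that $\cJ(w,w)$ does not increase. So there is a minimizing sequence of nonnegative, radially nonincreasing functions. It is bounded in $L^1(\R^N)$ and hence dominated by $C|x|^{-N}$. By Lemma~\ref{small}(ii) and Fatou's lemma, there is a nonnegative, radially nonincreasing minimizer $w$. Let $m:=\|w\|_1$, so that $\Lambda\ge m^2>0$.

For $\phi\in\cH\cap L^1(\R^N)$, the one-sided variation $w+t\phi$ with $t\downarrow0$ yields
\[
\Lambda\int w\phi\,dx-\cJ(w,\phi)-m\int_{\{w>0\}}\phi\,dx\le m\int_{\{w=0\}}|\phi|\,dx .
\]
By the Hahn--Banach theorem there is a function $\Theta$ with $|\Theta|\le m$ and $\Theta=m$ on $\{w>0\}$ such that
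\begin{equation}\label{EL}
\cJ(w,\phi)=\int(\Lambda w-\Theta)\phi\,dx\qquad\text{for all $\phi\in\cH\cap L^1(\R^N)$.}
\end{equation}
If $w$ were positive everywhere, we would have $m\int\phi=\int w(\Lambda\phi-I\phi)$ for all $\phi\in C_c^\infty(\R^N)$. This is impossible, since the right hand side tends to $0$ when $\phi$ is translated to infinity. So, up to a null set, $\{w>0\}$ is a ball $B_R(0)$. Outside this ball, \eqref{EL} gives $\Theta=J*w$. The convolution $J*w$ is radially nonincreasing and vanishes for $|x|\ge R+r$. Since $\Theta\le m$, we may assume that $\Theta$ is nonnegative and radially nonincreasing on $\R^N$, with $\Theta=m$ on $B_R(0)$ and $\Theta=0$ outside $B_{R+r}(0)$.

The function $w$ is bounded. Indeed, \eqref{EL} and Lemma~\ref{comparison} give $w\le(1+\Lambda)\Gamma_1*w$. Write the density of $(1+\Lambda)\Gamma_1$ as $k_1+k_2$ with $k_1,k_2\ge0$, $k_1$ bounded and $\|k_2\|_1\le\frac12$. Then $w\le m\|k_1\|_\infty+k_2*w$. We iterate this inequality. The remainder tends to zero in $L^1(\R^N)$, so $w\le2m\|k_1\|_\infty$.

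Now let $\lambda:=R+r$, let $\Omega$ be the convex hull of $B_R(\lambda e_1)\cup B_R(-\lambda e_1)$, and put
\[
u(x):=w(x-\lambda e_1)+w(x+\lambda e_1),\qquad g(x):=-\Theta(x-\lambda e_1)-\Theta(x+\lambda e_1).
\]
By \eqref{EL}, $u\in\cD(\Omega)$ solves $Iu=\Lambda u+g$ in $\Omega$. The function $g$ is even in $x_1$, and $g(x)=-\Theta(x-\lambda e_1)$ for $x_1\ge0$. So $g$ is nonincreasing in $x_1\in[0,\lambda]$, and it equals $-m$ at all points of $\Omega$ with $x_1\ge\lambda$. Hence $(F2)$ holds, and $(F1)$ is obvious. Finally, $u\not\equiv0$ and $u=0$ on $\Omega\cap\{|x_1|<r\}$. This proves Theorem~\ref{bumps}.\qed

\end{document}
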